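\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathscr{F}}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Abnormal directions and analytic hypoellipticity]{Abnormal directions and failure of analytic hypoellipticity for homogeneous operators on stratified groups}
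\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homogeneous left-invariant differential operators of arbitrary order on stratified Lie groups are studied.
We prove that if such an operator is analytic hypoelliptic and has principal symbol $p$, then the Fourier transform of $\log|p|$ vanishes in every abnormal direction.
This gives a converse to M\'etivier's theorem for generic operators: on every stratified group which is neither abelian nor a M\'etivier group, the analytic hypoelliptic operators of each order form a nowhere dense null set.
If the abnormal directions contain a hyperplane, for instance if the second layer is at least as large as the first, then there are no such operators at all.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\g=\g_1\oplus\dots\oplus\g_r$ be a real Lie algebra which is \emph{stratified of step $r$}, that is, $[\g_1,\g_a]=\g_{a+1}$ for $1\le a\le r$, where $\g_r\ne0$ and $\g_{r+1}=0$.
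Let $G$ be the corresponding simply connected Lie group.
We fix a basis $X_1,\dots,X_k$ of $\g_1$ and regard its elements as left-invariant vector fields.
For an integer $m\ge1$, let $\U_m$ be the finite-dimensional space of the operators
\[
P=\sum_{\alpha\in\{1,\dots,k\}^m}c_\alpha X_{\alpha_1}\cdots X_{\alpha_m},\qquad c_\alpha\in\C.
\]
The \emph{symbol} of $P$ is the homogeneous polynomial
\[
p(\xi)=i^m\sum_\alpha c_\alpha\xi_{\alpha_1}\cdots\xi_{\alpha_m},\qquad\xi\in\g_1^*\cong\R^k.
\]
It is \emph{elliptic} if $p(\xi)\neq0$ for $\xi\ne0$.
We call $P$ \emph{analytic hypoelliptic} if a distribution $u$ on an open subset of $G$ is real-analytic whenever $Pu$ is.

We put
\[
\A=\{X\in\g_1:[X,\g_{j-1}]\ne\g_j\ \text{for some}\ j\ge2\}
\]
and call the non-zero elements of $\A$ the \emph{abnormal directions}.
They are the vectors $X$ for which $t\mapsto\exp tX$ is an abnormal curve in the sense of sub-Riemannian geometry.
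If $r=2$ and $\A=\{0\}$, then $G$ is called a \emph{M\'etivier group}.
The Heisenberg groups are the basic examples.

On an abelian group, an operator with elliptic symbol is analytic hypoelliptic.
M\'etivier proved the following counterpart of this fact.

\begin{thm}[\cite{Metivier}]
\label{thm:Metivier}
On a M\'etivier group, every hypoelliptic $P\in\U_m$ is analytic hypoelliptic.
\end{thm}

Whether any other stratified group carries an analytic hypoelliptic $P\in\U_m$ is a question going back to Helffer \cite{Helffer} and Rothschild \cite{Rothschild}, and the conjectured answer is negative.
For sums of squares on groups of step two, this answer is given in \cite{Metivier}, following the example of Baouendi and Goulaouic \cite{BG}.
Helffer \cite{Helffer} showed that analytic hypoellipticity fails as soon as a certain non-self-adjoint operator pencil has an eigenvalue.
The difficulty is to show that an eigenvalue exists.
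For pencils of ordinary differential operators, this was studied by Pham The Lai and Robert \cite{PR} and by Christ \cite{Christ}, who treated operators of higher order built from two vector fields.
For second order pencils in several variables, trace methods were developed by Chanillo, Helffer and Laptev \cite{CHL} and by Helffer, Robert and Wang \cite{HRW}.

Our first goal is an explicit obstruction which applies to every stratified group and to operators of every order.
Let $\F u(x)=\int u(\xi)e^{-i\langle\xi,x\rangle}\,d\xi$ denote the Fourier transform, extended to tempered distributions.
For $k\ge2$ and an elliptic symbol $p$, we put
\[
F_p=\F(\log|p|)\big|_{\g_1\setminus\{0\}}.
\]
This is a smooth function, because the first derivatives of $\log|p|$ are homogeneous and smooth away from the origin.

\begin{theorem}
\label{thm:main1}
Let $G$ be non-abelian and let $P\in\U_m$ be analytic hypoelliptic.
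Then $p$ is elliptic and
\[
F_p(X)=0\quad\text{for every}\ X\in\A\setminus\{0\}.
\]
\end{theorem}

The condition involves $P$ only through $p$, although analytic hypoellipticity also depends on the terms of $P$ which contain commutators.

Our second goal is to deduce a converse to Theorem \ref{thm:Metivier}.

\begin{theorem}
\label{thm:main2}
Let $G$ be a stratified group and let $m\ge1$.
\begin{itemize}
\item[(i)] If $G$ is neither abelian nor a M\'etivier group, then the analytic hypoelliptic operators form a nowhere dense subset of $\U_m$ of Lebesgue measure zero.
\item[(ii)] If $\A$ contains a hyperplane of $\g_1$, then no $P\in\U_m$ is analytic hypoelliptic.
\end{itemize}
\end{theorem}

For even $m$, the hypoelliptic operators form a non-empty open subset of $\U_m$ on every stratified group, by the estimates of \cite{HN}.
Therefore, (i) and Theorem \ref{thm:Metivier} give a complete answer to the stable form of the question: \emph{a stratified group carries an analytic hypoelliptic $P\in\U_m$ which remains so under small perturbations in $\U_m$, for some $m$, if and only if it is abelian or a M\'etivier group.}

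Assertion (ii) answers the question for all operators on a large class of groups.
This class contains every group with $\dim\g_2\ge\dim\g_1$, every group with $\dim\g_{a+1}>\dim\g_a$ for some $a$, and the groups of unipotent upper triangular matrices of size at least four (see Example \ref{exa:groups}).
We do not settle the question in full.
If $\A\neq\{0\}$ contains no hyperplane, as for the product of a Heisenberg group with $\R$, our results say nothing about the exceptional operators for which $F_p$ vanishes on $\A\setminus\{0\}$.

The proof of Theorem \ref{thm:main1} runs as follows.
If Helffer's pencil has no eigenvalue, then its regularized determinant is an entire function of finite order without zeros, so that its logarithmic derivative is a polynomial.
Arguments of this kind, with entire functions or with traces, are used in \cite{CHL,Christ,HRW}.
We do not expand the trace asymptotically.
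Instead, we evaluate it exactly by Kirillov's character formula.
This shows that a certain derivative of the fundamental solution has integral zero over the coset $(\exp X)[G,G]$, and such integrals determine $F_p(X)$.

Section \ref{sec:prelim} fixes the notation and states the results that we quote.
Section \ref{sec:traces} contains the determinant argument.
Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Sections \ref{sec:main1} and \ref{sec:main2}.
In Appendix \ref{app:adjoint}, we show that, on the groups to which the problem reduces, the adjoint of a hypoelliptic operator is hypoelliptic.
For this reason, our theorems need no hypothesis on the adjoint.

\section{Preliminaries}
\label{sec:prelim}

We identify $G$ with $\g$ by the exponential map, so that Haar measure is Lebesgue measure.
We write $\n=[\g,\g]=\g_2\oplus\dots\oplus\g_r$ and identify $\g_1^*$ with the annihilator of $\n$ in $\g^*$.
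The $\g_1$-component of $g\in G$ is denoted by $x(g)$; the map $x:G\to\g_1$ is a homomorphism.
The dilation $\delta_R$ multiplies $\g_a$ by $R^a$, and $Q=\sum_aa\dim\g_a$.
The formal transpose and the formal adjoint of $P$ are denoted by $P^t$ and $P^*$.

By a \emph{representation} we mean an irreducible unitary representation $\pi$ of $G$.
For $f\in L^1(G)$, we put
\[
\pi(f)=\int_Gf(g)\pi(g)\,dg,\qquad
\widehat f(\zeta)=\int_\g f(Y)e^{i\langle\zeta,Y\rangle}\,dY\quad(\zeta\in\g^*).
\]
For $\lambda\in\g_1^*\otimes\C\cong\C^k$, we put $\pi_\lambda(g)=e^{i\langle\lambda,x(g)\rangle}\pi(g)$.
Thus $\pi_\lambda(X_l)=\pi(X_l)+i\lambda_l$, and $\pi_\lambda$ is unitary for real $\lambda$.
An operator $P\in\U_m$ is a \emph{Rockland operator} if $\pi(P)$ is injective on the smooth vectors of every non-trivial representation $\pi$.
The characters $\pi(g)=e^{i\langle\xi,x(g)\rangle}$ give $\pi(P)=p(\xi)$, so the symbol of a Rockland operator is elliptic.

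We use the following known results.

\begin{itemize}
\item[(I)] A Rockland operator is hypoelliptic \cite{HN}.

\item[(II)] Let $S\in\U_\nu$ be a positive Rockland operator.
There is a Schwartz function $h$ on $G$ such that $\pi(h)=e^{-\pi(S)}$ for every $\pi$.
For non-trivial $\pi$, the operator $\pi(S)$ is essentially self-adjoint on the smooth vectors, its spectrum is a discrete subset of $(0,\infty)$, and some negative power of it is of trace class.
The completions $\HH^s$ of the smooth vectors in the norms $\|\pi(S)^{s/\nu}v\|$, $s\in\R$, do not depend on $S$.
Their intersection is the space of smooth vectors, and each $\pi(X_l):\HH^{s+1}\to\HH^s$ is bounded.
See \cite[Chapters 4 and 5]{FR} and \cite{ER}.

\item[(III)] If $P\in\U_m$ and $P^t$ are hypoelliptic, then $P^tE=\delta$ for a distribution $E=E_0+q\log\|\cdot\|$.
Here $\delta$ is the Dirac mass at the identity, $E_0$ is homogeneous of degree $m-Q$ and smooth on $G\setminus\{0\}$, $q$ is a polynomial homogeneous of degree $m-Q$ (zero if $m<Q$), and $\|\cdot\|$ is a smooth homogeneous norm.
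See \cite{Folland,Geller} or \cite[Section 3.2]{FR}.

\item[(IV)] For a unipotent linear action of a simply connected nilpotent Lie group, the stabilizers are connected, and each orbit is closed and carries an invariant measure, which is tempered and unique up to a factor.
The representations $\pi_O$ of $G$ are parametrized by the coadjoint orbits $O\subset\g^*$.
We have $\pi_O(T)=i\langle\zeta,T\rangle$ for central $T$ and $\zeta\in O$, and Kirillov's formula
\[
\Tr\pi_O(f)=\int_O\widehat f\,d\beta_O
\]
holds for Schwartz functions $f$, where $\beta_O$ is the normalized symplectic volume.
See \cite[Chapters 2--4]{CG}.

\item[(V)] Let $N\ge2$ be an integer and let $A(\lambda)$ be holomorphic with values in the Schatten class $\mathfrak S_N$.
The regularized determinant $D=\det_N(I+A)$ is holomorphic, satisfies $|D|\le\exp(C_N\|A\|_{\mathfrak S_N}^N)$, and vanishes exactly where $I+A$ is not invertible.
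Where $D\ne0$, we have
\[
\partial_l D/D=\Tr\big((\partial_lA)(I+A)^{-1}(-A)^{N-1}\big).
\]
See \cite[Chapter 9]{Simon}.
\end{itemize}

\begin{definition}
An operator $P\in\U_m$ has \emph{property} (H) if it is a Rockland operator and $\pi_\lambda(P)$ is injective on smooth vectors for every $\lambda\in\C^k$ and every representation $\pi$ which is not a character.
\end{definition}

The next lemma is due to Helffer \cite{Helffer}, and its first part follows Beals \cite{Beals}.
We include the short proof.

\begin{lemma}
\label{lem:H}
If $P\in\U_m$ is analytic hypoelliptic, then it has property {\rm(H)}.
\end{lemma}
\begin{proof}
Let $\pi$ be non-trivial and let $j$ be the largest index with $\pi(\g_j)\ne0$.
By Schur's lemma, $\pi(T)=i$ for some $T\in\g_j$.
Suppose that $\pi_\lambda(P)v=0$ for a smooth unit vector $v$, and put $w(g)=\langle\pi_\lambda(g)v,v\rangle$.
Then, for $R>0$,
\[
P(w\circ\delta_R)=0,\qquad|w(\delta_Rg)|\le e^{R|\Im\lambda||x(g)|}.
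\]

If $\lambda=0$, then $u=\int_1^\infty R^{-2}\,w\circ\delta_R\,dR$ is a continuous solution of $Pu=0$.
The function $u(tT)=\int_1^\infty R^{-2}e^{iR^jt}\,dR$ is the characteristic function of a probability measure with infinite second moment.
It is therefore not of class $C^2$, a contradiction.

If $\pi$ is not a character, then $j\ge2$.
The function $u=\int_1^\infty e^{-R}\,w\circ\delta_R\,dR$ is a continuous solution of $Pu=0$ on $\{|\Im\lambda||x(g)|<1\}$, and $u(tT)=\int_1^\infty e^{-R}e^{iR^jt}\,dR$.
The $n$-th derivative of the latter function at $t=0$ has modulus at least $(jn)!-1$.
Hence $u$ is not analytic, again a contradiction.
\end{proof}

Suppose now that $r\ge2$ and $\g_r=\R T$.
Let $\mu\in\g^*$ be defined by $\mu(T)=1$ and $\mu(\g_a)=0$ for $a<r$.
For $\tau\ne0$, let $O_\tau$ be the coadjoint orbit of $\tau\mu$, and let $O_\tau^\flat\subset\n^*$ be its image under restriction to $\n$.
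Then $O_\tau^\flat$ is an orbit of $G$ in $\n^*$, and we denote an invariant measure on it by $\beta_\tau^\flat$.
We put
\[
\kk=\{Y\in\g_1:[Y,\g_{r-1}]=0\}
\]
and write $\kk^\perp$ for the annihilator of $\kk$ in $\g_1^*$.

\begin{lemma}
\label{lem:fibres}
The fibres of $O_\tau\to O_\tau^\flat$ are cosets of $\kk^\perp$.
Up to a positive factor, $\beta_{O_\tau}$ is the integral of the Lebesgue measures of the fibres with respect to $\beta_\tau^\flat$.
\end{lemma}
\begin{proof}
The stabilizer of $\tau\mu|_\n$ is connected, with Lie algebra $\mathfrak s=\{Y:\mu([Y,\n])=0\}$, and $\g_{r-1}\subset\mathfrak s$.
For $Y\in\mathfrak s$, we have $\mu\circ\Ad(\exp Y)=\mu+\mu\circ\ad Y$.
The functional $\mu\circ\ad Y$ vanishes on $\n$ and equals $\mu([Y_{r-1},\cdot\,])$ on $\g_1$, where $Y_{r-1}$ is the $\g_{r-1}$-component of $Y$.
These functionals fill $\kk^\perp$, so the fibre through $\tau\mu$ is $\tau\mu+\kk^\perp$.
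Since $G$ fixes $\g_1^*$ pointwise, all fibres are cosets of $\kk^\perp$, and the measure described in the statement is $G$-invariant.
The last assertion follows from the uniqueness in (IV).
\end{proof}

\section{Trace identities for the proofs of the main results}
\label{sec:traces}

Throughout this section, $r\ge2$, $\g_r=\R T$, the operator $P\in\U_m$ has property (H), and $P^*$ is a Rockland operator.
By (I), $P$ and $P^*$ are hypoelliptic, and so is $P^t$ by complex conjugation.
Note that $k\ge2$.

The substitutions $Y\mapsto Y+i\langle\lambda,Y\rangle$, $Y\in\g$, define a group of automorphisms of the enveloping algebra.
Let $P(\lambda)$ be the image of $P$ and put $P_l=\partial_{\lambda_l}P(\lambda)|_{\lambda=0}$ for $1\le l\le k$.
Then $P_l$ is homogeneous of degree $m-1$, its symbol is $\partial_lp$, and
\begin{equation}
\label{eq:Pl}
\partial_{\lambda_l}\pi_\lambda(P)=\pi_\lambda(P_l).
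\end{equation}

\begin{lemma}
\label{lem:kernel}
There is a locally integrable function $\kappa_l$, homogeneous of degree $1-Q$ and smooth on $G\setminus\{0\}$, such that $P^t\kappa_l=P_l^t\delta$.
\end{lemma}
\begin{proof}
Write $P_l^t\delta=B\delta$, where $B$ is a right-invariant differential operator homogeneous of degree $m-1$, and put $\kappa_l=BE$ with $E$ as in (III).
Since $B$ commutes with $P^t$, we have $P^t\kappa_l=P_l^t\delta$.
Moreover, $E\circ\delta_R=R^{m-Q}(E+q\log R)$, and $Bq=0$ because $m-1>m-Q$.
Thus $\kappa_l$ is a homogeneous distribution of degree $1-Q$.
Its restriction to $G\setminus\{0\}$ is smooth and integrable near $0$.
No non-zero distribution supported at $0$ is homogeneous of degree greater than $-Q$, so $\kappa_l$ equals this function.
\end{proof}

Fix $\chi\in C_c^\infty(G)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $\chi_R=\chi\circ\delta_{1/R}$.
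Below, $R$ tends to infinity through the powers of two.

\begin{lemma}
\label{lem:limit}
Fix $Y\in\g_a$ and $c>0$.
For the representations $\pi$ such that $\pi(Y)$ is a scalar of modulus at least $c$, the limit
\[
B_l(\pi)=\lim_{R\to\infty}\pi(\chi_R\kappa_l)
\]
exists in the operator norm, uniformly in $\pi$, and is uniformly bounded.
On smooth vectors, $B_l(\pi)\pi(P)=\pi(P_l)$.
\end{lemma}
\begin{proof}
For $\rho\in C_c^\infty(G)$, put $\rho^{(R)}=R^{-Q}\rho\circ\delta_{1/R}$.
Since $\pi(f)\pi(Y)=-\pi(Yf)$ for $f\in C_c^\infty(G)$, we have
\begin{equation}
\label{eq:decay}
\|\pi(\rho^{(R)})\|\le c^{-2}R^{-2a}\|Y^2\rho\|_{L^1}.
\end{equation}
Now $(\chi_{2R}-\chi_R)\kappa_l=R\rho^{(R)}$ with $\rho=(\chi_2-\chi_1)\kappa_l$, so the first assertion follows by summation.

Let $v$ be a smooth vector, let $v'$ be any vector and put $w(g)=\langle\pi(g)v,v'\rangle$.
By Lemma \ref{lem:kernel},
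\[
\langle\pi(\chi_R\kappa_l)\pi(P)v,v'\rangle=\int\chi_R\kappa_l\,Pw=(P_lw)(0)+\int([P^t,\chi_R]\kappa_l)\,w.
\]
The first term on the right is $\langle\pi(P_l)v,v'\rangle$.
The second tends to zero by (\ref{eq:decay}), because $[P^t,\chi_R]\kappa_l=R^{1-m}\rho^{(R)}$ with $\rho=[P^t,\chi]\kappa_l\in C_c^\infty(G)$.
\end{proof}

The homogeneous dimension of $\n$ is $Q-k<Q-1$.
Hence
\begin{equation}
\label{eq:integrable}
\int_\n|\kappa_l(x+z)|\,dz\le C|x|^{1-k},\qquad x\in\g_1\setminus\{0\},
\end{equation}
and $\kappa_l^\flat(x)=\int_\n\kappa_l(x+z)\,dz$ is continuous and homogeneous of degree $1-k$ on $\g_1\setminus\{0\}$.

\begin{corollary}
\label{cor:abelian}
For $x\in\g_1\setminus\{0\}$, we have
\[
2ix_lF_p(x)=(2\pi)^k\Big(\kappa_l^\flat(x)+\overline{\kappa_l^\flat(-x)}\Big).
\]
\end{corollary}
\begin{proof}
We apply Lemma \ref{lem:limit} to the non-trivial characters.
It shows that $\int\chi_R\kappa_l\,e^{i\langle\xi,x(g)\rangle}\,dg$ converges to $\partial_lp(\xi)/p(\xi)$ locally uniformly for $\xi\ne0$.
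By (\ref{eq:integrable}), the same functions converge to $(2\pi)^k\F^{-1}\kappa_l^\flat$ as tempered distributions.
Both $\F^{-1}\kappa_l^\flat$ and $\partial_lp/p$ are homogeneous distributions of degree $-1>-k$.
Therefore $(2\pi)^k\kappa_l^\flat=\F(\partial_lp/p)$.
The assertion follows from $\partial_l\log|p|=\Re(\partial_lp/p)$.
\end{proof}

We regard a function $\varphi$ on $\g_1$ as the function $\varphi(x(g))$ on $G$.
The following lemma is the only place where the injectivity of $\pi_\lambda(P)$ for non-real $\lambda$ is used.

\begin{lemma}
\label{lem:trace}
Let $\pi$ be a representation with $\pi(T)\ne0$ and let $\varphi\in C_c^\infty(\g_1\setminus\{0\})$.
Then $\pi(\varphi\kappa_l)$ is of trace class and $\Tr\pi(\varphi\kappa_l)=0$.
\end{lemma}
\begin{proof}
The operators $P^*P$ and $PP^*$ are positive Rockland operators.
By (II), their images under $\pi$ are isomorphisms $\HH^{s+2m}\to\HH^s$, and hence $\pi(P):\HH^{s+m}\to\HH^s$ is an isomorphism for every $s$.
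Define $A(\lambda)$ by
\[
I+A(\lambda)=\pi_\lambda(P)\pi(P)^{-1}.
\]
Then $A$ is a polynomial in $\lambda$ whose coefficients are bounded from $\HH^s$ to $\HH^{s+1}$ for every $s$.
By (II), these coefficients belong to $\mathfrak S_{N-1}$ on $\HH^0$ for some integer $N\ge2$.

If $v\in\HH^0$ and $v=-A(\lambda)v$, then $v\in\bigcap_s\HH^s$, and property (H) gives $v=0$.
As $A(\lambda)$ is compact, $I+A(\lambda)$ is invertible for every $\lambda\in\C^k$.
By (V), $D=\det_N(I+A)$ is an entire function of finite order without zeros.
Thus $D$ is the exponential of a polynomial, and $\partial_lD/D$ is a polynomial.

Let $\lambda$ be real.
Since $\pi_\lambda(T)=\pi(T)$, Lemma \ref{lem:limit} applies to $\pi_\lambda$ uniformly in $\lambda$.
Together with (\ref{eq:Pl}), it gives $B_l(\pi_\lambda)=(\partial_lA)(I+A)^{-1}$.
Therefore
\begin{equation}
\label{eq:split}
B_l(\pi_\lambda)=(\partial_lA)\sum_{n=0}^{N-2}(-A)^n+B_l(\pi_\lambda)(-A)^{N-1}.
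\end{equation}
The first term on the right is a polynomial in $\lambda$ with bounded coefficients.
The second is continuous in the trace norm, and this norm grows at most polynomially, because $B_l(\pi_\lambda)$ is uniformly bounded.
By (V), its trace is the polynomial $\partial_lD/D$.

Write $\varphi(x)=\int_{\R^k}b(\lambda)e^{i\langle\lambda,x\rangle}\,d\lambda$.
The function $b$ is a Schwartz function, and all its moments vanish since $\varphi=0$ near $0$.
By (\ref{eq:integrable}), $\varphi\kappa_l\in L^1(G)$, and so
\[
\pi(\varphi\kappa_l)=\lim_{R\to\infty}\int b(\lambda)\pi_\lambda(\chi_R\kappa_l)\,d\lambda=\int b(\lambda)B_l(\pi_\lambda)\,d\lambda.
\]
We insert (\ref{eq:split}).
The first term integrates to zero.
The second gives a trace class operator with trace $\int b\,\partial_lD/D\,d\lambda=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main1}}
\label{sec:main1}

We first compute the character of $\pi_{O_\tau}$ above an abnormal direction.
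For $Y\in\kk$ and $z\in\n$, the function $\zeta\mapsto\langle\zeta,Y+z\rangle$ on $O_\tau$ descends to $O_\tau^\flat$ by Lemma \ref{lem:fibres}.

\begin{lemma}
\label{lem:orbital}
Let $r\ge2$ and let $X\in\g_1\setminus\{0\}$ satisfy
\begin{equation}
\label{eq:reduced}
\g_r=\R T,\qquad[X,\g_{r-1}]=0,\qquad[X,\g_{a-1}]=\g_a\quad(2\le a<r).
\end{equation}
Then there is a smooth function $t:X+\n\to\R$ with $t(Y+sT)=t(Y)+s$, and there are constants $c_\tau\ne0$ for $\tau\ne0$, such that
\begin{equation}
\label{eq:orbital}
\int_{O_\tau^\flat}\int_\n\psi(X+z)e^{i\langle\zeta,X+z\rangle}\,dz\,d\beta_\tau^\flat(\zeta)
=c_\tau\int_\n\psi(X+z)e^{i\tau t(X+z)}\,dz
\end{equation}
for every Schwartz function $\psi$ on $X+\n$.
\end{lemma}
\begin{proof}
The group $G\times\R$ acts on $X+\n$ by $(g,s)Y=\Ad(g)Y+sT$, preserving Lebesgue measure.
By (\ref{eq:reduced}), the tangent space to the orbit of $X$ is $[\g,X]+\R T=\n$, so this orbit is open.
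It is also closed by (IV), since the action is the restriction of a unipotent linear action on $\g\oplus\R$.
Hence the action is transitive.

The left-hand side of (\ref{eq:orbital}) defines a tempered distribution $u_\tau$ on $X+\n$.
It is non-zero, being the Fourier transform of the non-zero tempered measure $e^{i\langle\zeta,X\rangle}\beta_\tau^\flat$ on $\n^*$.
It is invariant under $\Ad(G)$ because $\beta_\tau^\flat$ is invariant, and $u_\tau(\,\cdot+sT)=e^{i\tau s}u_\tau$ because $\langle\zeta,T\rangle=\tau$ on the orbit.
By transitivity, $u_\tau$ is a smooth function, and
\[
u_\tau(\Ad(g)X+sT)=c_\tau e^{i\tau s},\qquad c_\tau=u_\tau(X)\ne0.
\]
In particular, if $(g,s)$ fixes $X$, then $e^{i\tau s}=1$ for every $\tau\ne0$, so that $s=0$.
Therefore $t(\Ad(g)X+sT)=s$ defines a smooth function on $X+\n$, and $u_\tau=c_\tau e^{i\tau t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
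By Lemma \ref{lem:H}, $P$ has property (H).
In particular, $p$ is elliptic.

Let $X\in\A\setminus\{0\}$ and let $j\ge2$ be the smallest index with $[X,\g_{j-1}]\ne\g_j$.
Choose a hyperplane $W$ of $\g_j$ containing $[X,\g_{j-1}]$, and divide $\g$ by the ideal $W\oplus\g_{j+1}\oplus\dots\oplus\g_r$.
The image of $P$ has the same symbol $p$.
It has property (H), since representations of the quotient are representations of $G$.
From now on we use only property (H), so we may assume (\ref{eq:reduced}).

For $2\le a<r$, the map $(\ad X)^{a-1}:\g_1\to\g_a$ is onto and annihilates $X$.
Hence $\dim\g_a<k$.
By Proposition \ref{prop:adjoint}, $P^*$ is a Rockland operator, and the results of Section \ref{sec:traces} apply.

Fix $l$, $\tau\ne0$ and $\varphi\in C_c^\infty(\g_1\setminus\{0\})$ with $\varphi(X)=1$.
Choose a Schwartz function $\theta$ on $\R$ whose Fourier transform vanishes near $0$ and which satisfies $\int\theta(s)e^{i\tau s}\,ds=1$.
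We put
\[
f(Y)=\int_\R(\varphi\kappa_l)(Y-sT)\,\theta(s)\,ds.
\]
Then $f$ is a Schwartz function on $G$.
Indeed, for every $n$, the function $\theta$ is the $n$-th derivative of a Schwartz function, and by homogeneity each Euclidean derivative of $T^n(\varphi\kappa_l)$ is $O((1+|Y|)^{-n})$.

Since $T$ is central, $\pi_{O_\tau}(f)=\pi_{O_\tau}(\varphi\kappa_l)$.
By Lemma \ref{lem:trace} and Kirillov's formula, $\int_{O_\tau}\widehat f\,d\beta_{O_\tau}=0$.
We integrate first over the fibres in Lemma \ref{lem:fibres}.
Fourier inversion and Fubini's theorem give
\[
\int_\kk J(Y)\,dY=0,\qquad
J(Y)=\int_{O_\tau^\flat}\int_\n f(Y+z)e^{i\langle\zeta,Y+z\rangle}\,dz\,d\beta_\tau^\flat(\zeta).
\]
The function $J$ is continuous on $\kk$, because $\beta_\tau^\flat$ is tempered.
The identity $\int_\kk J=0$ holds for every $\varphi\in C_c^\infty(\g_1\setminus\{0\})$, and multiplying $\varphi$ by a smooth function on $\g_1$ multiplies $J$ by the same function.
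Hence $J=0$, and in particular $J(X)=0$.

By Lemma \ref{lem:orbital}, $\int_\n f(X+z)e^{i\tau t(X+z)}\,dz=0$.
In view of (\ref{eq:integrable}), the relation $t(Y+sT)=t(Y)+s$ and the choice of $\theta$, this means that
\[
\int_\n\kappa_l(X+z)e^{i\tau t(X+z)}\,dz=0.
\]
This holds for every $\tau\ne0$.
Letting $\tau\to0$, we obtain $\kappa_l^\flat(X)=0$ by dominated convergence.
The vector $-X$ also satisfies (\ref{eq:reduced}), so $\kappa_l^\flat(-X)=0$ as well.
We choose $l$ such that the $l$-th coordinate of $X$ is non-zero.
Then Corollary \ref{cor:abelian} gives $F_p(X)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}
\label{sec:main2}

Both assertions rest on the following lemma, which uses the fact that $p$ is a polynomial.

\begin{lemma}
\label{lem:hyperplane}
Let $k\ge2$ and let $p$ be an elliptic homogeneous polynomial of degree $m\ge1$ on $\R^k$.
Then $F_p$ does not vanish identically on $H\setminus\{0\}$ for any linear hyperplane $H$.
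\end{lemma}
\begin{proof}
We choose coordinates $(y,t)\in\R^{k-1}\times\R$ with $H=\{t=0\}$ and denote the dual coordinates by $(\eta,s)$.
By ellipticity,
\[
p(\eta,s)=c\prod_{n=1}^m(s-s_n(\eta)),\qquad c\ne0,
\]
where $|s_n(\eta)|\le C|\eta|$ and no $s_n(\eta)$ is real for $\eta\ne0$.
The function
\[
M(\eta)=\sum_{n=1}^m|\Im s_n(\eta)|
\]
is continuous, positively homogeneous of degree one and positive for $\eta\ne0$.
Hence it is not a polynomial, and its Fourier transform is not supported at the origin.
We may thus choose $\psi\in C_c^\infty(\R^{k-1}\setminus\{0\})$ such that $b=\F\psi$ satisfies $\int bM\,d\eta\ne0$.
Note that $\int b\,d\eta=0$.

For $w\in\C$, the Fourier transform of $s\mapsto\log|s-w|$ equals $-\pi|t|^{-1}e^{-it\Re w-|t||\Im w|}$ on $\{t\ne0\}$.
Therefore the continuous function $\Phi(t)=\int F_p(y,t)\psi(y)\,dy$ satisfies
\[
\Phi(t)=-\frac{\pi}{|t|}\int b(\eta)\sum_{n=1}^me^{-it\Re s_n(\eta)-|t||\Im s_n(\eta)|}\,d\eta,\qquad t\ne0.
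\]
Using $\int b\,d\eta=0$, we obtain
\[
\frac{\Phi(t)+\Phi(-t)}2=\pi\int b(\eta)\sum_{n=1}^m\frac{1-\cos(t\Re s_n(\eta))e^{-|t||\Im s_n(\eta)|}}{|t|}\,d\eta.
\]
Each quotient is bounded by $2C|\eta|$ and tends to $|\Im s_n(\eta)|$ as $t\to0$.
Thus $\Phi(0)=\pi\int bM\,d\eta\ne0$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
(i) We first check that there is an abnormal direction $X$.
For $r=2$, this is the assumption that $G$ is not a M\'etivier group.
Let $r\ge3$.
If $\dim\g_2\ge k$, then $\ad X:\g_1\to\g_2$ is onto for no $X$.
If $\dim\g_2<k$, take $\nu\in\g_3^*\setminus\{0\}$.
The linear map $X\mapsto\nu([X,\cdot\,])$ from $\g_1$ to $\g_2^*$ has a non-zero kernel, and $[X,\g_2]\ne\g_3$ for $X$ in this kernel.

Fix an abnormal direction $X$, and let $\mathcal E$ be the open set of elliptic homogeneous polynomials of degree $m$.
The function $p\mapsto F_p(X)$ is real-analytic on $\mathcal E$.
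Indeed, for a suitable $l$ and large $n$, it is a continuous linear functional of the restriction of $\Re(\partial_lp/p)$ to the unit sphere in the $C^n$ norm, and this restriction depends real-analytically on $p$.

This function does not vanish identically on any connected component of $\mathcal E$.
To see this, note that each component is invariant under the connected group $SO(k)$, that $F_{p\circ U}=F_p\circ U$ for $U\in SO(k)$, and that $F_p$ is homogeneous and, by Lemma \ref{lem:hyperplane}, not identically zero.
Consequently $\{p\in\mathcal E:F_p(X)=0\}$ is a nowhere dense null set of polynomials.
The map $P\mapsto p$ is linear and onto, so the preimage of this set in $\U_m$ is also a nowhere dense null set.
By Theorem \ref{thm:main1}, it contains every analytic hypoelliptic operator.

(ii) Since $\A$ is non-empty, $G$ is non-abelian.
The assertion follows from Theorem \ref{thm:main1} and Lemma \ref{lem:hyperplane}.
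\end{proof}

\begin{remark}
Analytic hypoellipticity entered only through Lemma \ref{lem:H}, and the solutions constructed there belong to no Gevrey class of order less than two.
Hence Theorems \ref{thm:main1} and \ref{thm:main2} remain true for hypoellipticity in the Gevrey class of any order $s\in[1,2)$.
\end{remark}

We close this section with some groups to which Theorem \ref{thm:main2} (ii) applies.

\begin{example}
\label{exa:groups}
(a) If $\dim\g_2\ge\dim\g_1$, or if $\dim\g_{a+1}>\dim\g_a$ for some $a$, then $\A=\g_1$.

(b) Let $\dim\g_a=1$ for some $a$ with $2\le a<r$, and let $\nu\in\g_{a+1}^*\setminus\{0\}$.
Then $\{X\in\g_1:\nu([X,\g_a])=0\}$ is a hyperplane contained in $\A$.

(c) A non-abelian free nilpotent group on at least three generators satisfies (a), and one on two generators of step at least three satisfies (b).
Thus the three-dimensional Heisenberg group is the only non-abelian free nilpotent group which carries an analytic hypoelliptic $P\in\U_m$ for some $m$.

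(d) Let $G$ be the group of real unipotent upper triangular matrices of size $n\ge4$.
For $X=\sum x_lE_{l,l+1}$ with $x_2=0$ and $Y=\sum y_lE_{l,l+1}$, the $(1,3)$ and $(2,4)$ entries of $[X,Y]$ are $x_1y_2$ and $-x_3y_2$.
Hence $[X,\g_1]\ne\g_2$, and $\A$ contains the hyperplane $\{x_2=0\}$.
\end{example}

\appendix
\section{Adjoints of Rockland operators}
\label{app:adjoint}

Here we prove the proposition which was used in Section \ref{sec:main1}.
The proof combines the heat kernel formula for the index, due to McKean and Singer \cite{MS}, with a deformation of coadjoint orbits.

\begin{proposition}
\label{prop:adjoint}
Assume that $\dim\g_a<\dim\g_1$ for $2\le a<r$.
If $P\in\U_m$ is a Rockland operator, then so is $P^*$.
\end{proposition}
\begin{proof}
We argue by induction on $\dim\g$.
The case $r=1$ is clear, so let $r\ge2$.
The hypotheses pass to the quotient by any subspace of $\g_r$.
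By induction, $\pi(P^*)$ is therefore injective for each non-trivial $\pi$ which annihilates a non-zero element of $\g_r$.
As $\g_r$ acts by scalars, it remains to consider the case in which $\g_r=\R T$ and $\pi(T)=i\tau\ne0$.

The operators
\[
S_1=(PP^*)^r+(iT)^{2m},\qquad S_2=(P^*P)^r+(iT)^{2m}
\]
are positive elements of $\U_{2mr}$.
They are Rockland operators: injectivity follows from positivity if $\pi(T)\ne0$, and from the injectivity of $\pi(P)$ and $\pi(P^*)$ if $\pi(T)=0$.
Let $h_1,h_2$ be the corresponding Schwartz functions in (II), and put $h=h_1-h_2$.

Let $O$ be a coadjoint orbit on which $\langle\zeta,T\rangle=\tau$, and let $\pi=\pi_O$.
The eigenspaces of $\pi(S_1)$ and $\pi(S_2)$ are finite-dimensional and consist of smooth vectors.
We have $S_1P=PS_2$ and $S_2P^*=P^*S_1$.
Hence, for each eigenvalue greater than $\tau^{2m}$, the maps $\pi(P)$ and $\pi(P^*)$ embed the two eigenspaces into each other.
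The eigenspaces for $\tau^{2m}$ are $\ker\pi(P^*)$ and $\ker\pi(P)=0$.
Thus $d(O)=\dim\ker\pi_O(P^*)$ is finite, and Kirillov's formula gives
\begin{equation}
\label{eq:index}
d(O)=e^{\tau^{2m}}\int_O\widehat h\,d\beta_O.
\end{equation}
We show that $d(O)=0$, using the notation of Lemma \ref{lem:fibres}.

First, let $O\ne O_\tau$.
For $s\ge1$, put $\sigma_s\zeta=s^r\,\zeta\circ\delta_{1/s}$.
This map multiplies $\g_a^*$ by $s^{r-a}$ and sends orbits to orbits.
If $\dim O=2n$, then $\beta_{\sigma_sO}=s^{rn}(\sigma_s)_*\beta_O$.
By (\ref{eq:index}),
\[
d(\sigma_sO)=e^{\tau^{2m}}s^{rn}\int_O\widehat h(\sigma_s\zeta)\,d\beta_O(\zeta).
\]
This is an integer which depends continuously on $s$, so it is constant.
Since $O$ is closed and does not contain $\tau\mu$, there is $c>0$ such that
\[
|\sigma_s\zeta-\tau\mu|\ge s|\zeta-\tau\mu|\ge cs(1+|\zeta|),\qquad\zeta\in O,
\]
for a Euclidean norm in which the spaces $\g_a^*$ are orthogonal.
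As $\widehat h$ is a Schwartz function and $\beta_O$ is tempered, $d(\sigma_sO)\to0$ as $s\to\infty$.
Hence $d(O)=0$.

Next, let $O=O_\tau$ and $\kk\ne0$.
For $\lambda\in\g_1^*$, the set $O_\tau+\lambda$ is an orbit whose measure is the translate of $\beta_{O_\tau}$.
By (\ref{eq:index}), $d(O_\tau+\lambda)$ is continuous in $\lambda$, and hence constant.
By Lemma \ref{lem:fibres}, $O_\tau+\lambda\ne O_\tau$ for $\lambda\notin\kk^\perp$.
The first case now gives $d(O_\tau)=0$.

Finally, let $O=O_\tau$ and $\kk=0$.
The codimension of $\kk$ in $\g_1$ is at most $\dim\g_{r-1}$, so the hypothesis forces $r=2$.
Thus $G$ is a Heisenberg group and $k=2n$.
In the Schr\"odinger model, $\pi(P)$ is a globally elliptic operator on $\R^n$ with polynomial coefficients.
For a symplectic basis of $\g_1$, its principal symbol is the scalar function $a(y,\eta)=|\tau|^{m/2}p(\eta,\pm y)$, where $\pm$ is the sign of $\tau$.
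Its index is $-d(O_\tau)$.
By the Fedosov--H\"ormander formula \cite[Section 19.3]{Hormander}, the index is a fixed multiple of $\int_{S^{2n-1}}(a^{-1}da)^{2n-1}$.
This vanishes for $n\ge2$, because $a$ is scalar.
For $n=1$, it changes sign with $\tau$, so that $d(O_\tau)+d(O_{-\tau})=0$.
In both cases $d(O_\tau)=0$.
\end{proof}

\end{document}
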